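\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[headings]{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\tensor}{\otimes}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Ig}{Ig}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title{A short count of unlikely intersections on elliptic surfaces}
\author{Claude}
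\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $P$ be a section of the universal elliptic surface over an Igusa
  curve in characteristic $p$.  Ulmer and Voloch bounded the number of
  points where $P$ is tangent to a local section divisible by $p$.  We
  give a short, self-contained proof, in which the tangencies appear
  as zeroes of the norm of one function on the inverse image of $P$
  under Verschiebung.  We also show that their companion bound over
  the complex numbers can fail when there are additive fibers, and we
  deduce a corrected bound from an exact formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Two curves on a surface are seldom tangent.  Ulmer and Urz\'ua
\cite{UU21} made this quantitative for a section of a complex elliptic
surface and the leaves of the Betti foliation.  Ulmer and Voloch
\cite{UV25} then found an analogue in characteristic $p$, as well as a
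higher order variant over $\C$.  Their proof in characteristic $p$
rests on the Manin map of \cite{Vol90}, the explicit formulas for it
in \cite{Bro97}, and a study of wild ramification in the formal group
at supersingular points.  Our purpose is to give a proof which needs
none of these.

Throughout, $\CC$ is a smooth, connected, projective curve of genus
$g$ over an algebraically closed field $k$, and $E$ is a non-isotrivial
elliptic curve over $K=k(\CC)$.  We write $\EE\to\CC$ for its N\'eron
model, $O$ for the zero section, $d$ for the degree of
$\omega=O^*\Omega^1_{\EE/\CC}$, and $\delta$ for the number of bad
fibers.  Points of $E(K)$ are identified with sections of $\EE$.

There are two main results in \cite{UV25}.  For the first, let $k$
have characteristic $p>3$, let $N>3$ be prime to $p$, and let $E$ be
the universal curve over the Igusa curve $\CC=\Ig_1(N)$.  Fix
$P\in E(K)\setminus pE(K)$, and let $T$ be the set of $t\in\CC$ over
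which $P$ is tangent to $pR$ for some local section $R$.  (The
condition on $P$ is part of \cite[Def.~3.4]{UV25}; without it, $T$
would be all of $\CC$.)  Let $T_s$ be the set of supersingular points
of $T$, put $T_o=T\setminus T_s$, and let $\sigma$ be the number of
supersingular points of $\CC$.  Then
\begin{equation}\label{eq:main}
  |T|\le|T_o|+p|T_s|\le p(2g-2-d)+(p-1)\delta=p(p-1)\sigma-\delta.
\end{equation}
This is \cite[Cor.~3.5]{UV25}, and it is Corollary~\ref{cor:Igusa}
below.  We prove the inequality in a form valid in any odd
characteristic and for any semistable $E$ whose component groups have
order prime to $p$.

The idea is as follows.  The Frobenius twist $E^{(p)}$ has an equation
whose coefficients are $p$-th powers, so it carries a canonical
horizontal vector field.  We differentiate a local equation of the
curve $V^{-1}(P)$ along this field, where $V$ is the Verschiebung, and
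take the norm down to $\CC$.  At every good fiber, ordinary or
supersingular, the result is visibly regular, and it vanishes if $P$ is
tangent to some $pR$.  At a supersingular tangency the derivative
vanishes on the whole fiber, so its norm vanishes to order at least
$p$.  The bad fibers are handled by Tate's uniformization.

For the second result, let $k=\C$ and let $P$ have infinite order.
Let $I(P,t)$ be the highest order of contact over $t$ between $P$ and
a complex Betti leaf (see Section~\ref{s:complex}).  Let $S$ be the
set of points where the reduction is bad or the period map is ramified,
and let $T_\C$ be the set of $t\notin S$ with $I(P,t)\ge3$.  The bound
asserted in \cite[Cor.~4.9]{UV25} is $|T_\C|\le4g-4-d+|S|$.  In that
generality it is false: in Example~\ref{ex:counter} its right side is
$-2$.  We prove
\begin{equation}\label{eq:mainC}
  \sum_{t\in\CC}\bigl(I(P,t)-2\bigr)=4g-4-d
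  \qquad\text{and}\qquad
  |T_\C|\le4g-4-d+|S|+a,
\end{equation}
where $a$ is the number of additive fibers which $P$ meets in a point
of infinite order.  This gives the bound of \cite{UV25} whenever
$a=0$, and in particular for all semistable surfaces.

\subsection{Sources}
We follow \cite{UV25} in exhibiting the tangencies as zeroes of a
section of a line bundle.  Our sections are in essence theirs (see
Remark~\ref{rem:Manin}); what is new is the local analysis, and no
result of \cite{UV25} is used in the proofs.  The differential
$\beta(Q)$ below comes from Voloch's $p$-descent \cite{Vol90}, and the
descent argument in Lemma~\ref{lemma:theta} is known from that
setting; compare \cite{BV95}.  The horizontal vector field is
Cartier's canonical connection \cite[\S5]{Kat70}.  Differentiating the
equation of a curve along a vector field is the usual way to count
tangencies with a foliation \cite[Ch.~2]{Bru15}.  Over $\C$ we use the
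map of Manin \cite{Man63}, whose poles were studied through local
exponents by Stiller \cite{Sti87}.  Earlier links between such
operators and orders of contact appear in \cite{CDMZ22} and
\cite{MN22}.

\section{Verschiebung and tangencies}\label{s:V}
In this section $k$ has characteristic $p>2$, and every bad fiber of
$E$ is of type $\mathrm{I}_m$ with $p\nmid m$.  The non-constant
function $j(E)$ then has a pole of order prime to $p$, so $dj\ne0$.
Fix $P\in E(K)\setminus pE(K)$.  For $t\in\CC$, we write
$\OO_t=k[[z]]$ for the completed local ring and $K_t$ for its fraction
field.  A prime denotes $d/dz$, extended to $K_t^\sep$.

\begin{defn}
  Let $T$ be the set of $t\in\CC$ such that $P\equiv pR\pmod{z^2}$ for
  some $R\in\EE(\OO_t)$.  Call $t$ \emph{stationary} if $E$ has an
  equation $y^2=f(x)$ over $\OO_t$ with unit discriminant whose
  coefficients are congruent modulo $z^2$ to elements of $k$.  Let
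  $T_c$ be the set of stationary points of $T$.
\end{defn}

The congruence says that $(pR.P)_t\ge2$, so $T$ is the set where the
index of \cite[Def.~3.4]{UV25} exceeds $1$.

Choose an equation $y^2=f(x)$ for $E$, with $f$ a monic cubic, and put
$\eta=dx/2y$.  Raising the coefficients to the $p$-th power gives an
equation for $E^{(p)}$, with invariant differential $\eta^{(p)}$.  Let
$F:E\to E^{(p)}$ be the Frobenius and $V:E^{(p)}\to E$ the
Verschiebung, so that $VF=p$.  Define $A\in K$ by
$V^*\eta=A\eta^{(p)}$.  Since $E$ is ordinary, $V$ is separable.  Thus
$A\neq0$, and there are exactly $p$ points $Q\in E^{(p)}(K^\sep)$ with
$VQ=P$.  None is killed by $2$, since otherwise $2P=O$ and $P=pP$.  We
may therefore set
\[\beta(Q)=\frac{d(x(Q))}{2y(Q)}\in\Omega^1_{K^\sep/k}
  \qquad\text{and}\qquad
  \theta=\prod_{VQ=P}\bigl(A\,\beta(Q)\tensor\eta^{-1}\bigr).\]

\begin{lemma}\label{lemma:theta}
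  The product $\theta$ is a non-zero rational section of
  $(\Omega^1_\CC\tensor\omega^{-1})^{\tensor p}$.  It may be computed
  from any equation $y^2=f(x)$ for $E$ over $K$ or over $K_t$.
\end{lemma}

\begin{proof}
  The Galois group permutes the factors, so $\theta$ is defined over
  $K$.  A change of coordinates $x=c^2x_1+r$, $y=c^3y_1$ on $E$ induces
  the change with $c^p$ and $r^p$ on $E^{(p)}$.  As $c^p$ and $r^p$
  have derivative zero, it multiplies $\eta$, $A$, and $\beta(Q)$ by
  $c$, $c^{1-p}$, and $c^p$ respectively.  Each factor of $\theta$ is
  thus unchanged.

  Suppose that some $\beta(Q)$ is zero.  Then $d(x(Q))=0$, and the
  equation of $E^{(p)}$ gives $d(y(Q))=0$.  Both coordinates of $Q$
  are therefore $p$-th powers in $K^\sep$, so $Q=FR$ and $P=pR$ with
  $R\in E(K^\sep)$.  Now $E(K^\sep)$ has no subgroup $H$ of order $p$.
  Indeed, multiplication by $p$ would factor through an inseparable
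  isogeny $E/H\to E$ of degree $p$, giving $j(E)=j(E/H)^p$ and $dj=0$.
  Hence $R$ is the only solution of $pR=P$ in $E(K^\sep)$, and it is
  Galois invariant.  This contradicts $P\notin pE(K)$.
\end{proof}

\begin{prop}\label{prop:local}\mbox{}
  \begin{enumerate}
  \item If $E$ has good reduction at $t$, then $\ord_t\theta\ge0$.
    Moreover, $\ord_t\theta\ge1$ if $t\in T$, and $\ord_t\theta\ge p$
    if $t\in T_c$.
  \item If $E$ has bad reduction at $t$, then $\ord_t\theta\ge1-p$.
    Moreover, $\ord_t\theta\ge2-p$ if $t\in T$.
  \end{enumerate}
\end{prop}

\begin{proof}
  (1) Work over $\OO_t$, with an equation of unit discriminant.  The
  corresponding smooth model $\EE^{(p)}$ of $E^{(p)}$ is defined over
  $k[[z^p]]$.  So $d/dz$ extends to a derivation $\partial$ of its
  structure sheaf with $\partial x=\partial y=0$.  The isogeny
  $V:\EE^{(p)}\to\EE$ is finite and flat of degree $p$, so
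  $V^{-1}(P)=\spec B$ with $B$ free of rank $p$ over $\OO_t$.

  Let $w=-x/y$ be the usual parameter along the zero section of $\EE$;
  it satisfies $dw=\eta$ at $O$.  The function
  \[G(X)=w(VX-P)\]
  on $\EE^{(p)}$ is regular near $V^{-1}(P)$ and vanishes on it.  Let
  $b\in B$ be the restriction of $\partial G$.  If
  $Q\in E^{(p)}(K_t^\sep)$ satisfies $VQ=P$, then the relative
  differential of $G$ at $Q$ is $V^*\eta=A\,dx/2y$.  Applying the chain
  rule to $G(Q)=0$ gives
  \[0=(\partial G)(Q)+A\,\frac{x(Q)'}{2y(Q)},\]
  that is, $A\beta(Q)=-b(Q)\,dz$.  Multiplying over all $Q$, we get
  \begin{equation}\label{eq:norm}
    \theta=-\Nm_{B/\OO_t}(b)\,(dz\tensor\eta^{-1})^{\tensor p}.
  \end{equation}
  In particular, $\ord_t\theta\ge0$.

  Suppose that $P\equiv pR\pmod{z^2}$, and put $Z=FR$.  Then $Z(t)$
  lies on $V^{-1}(P)$, and $G(Z)=w(pR-P)\in z^2\OO_t$.  The section $Z$
  is defined over $k[[z^p]]$, so
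  \[(\partial G)(Z)=G(Z)'\in z\OO_t.\]
  Thus $b$ vanishes at $Z(t)$.  It is not a unit, so neither is its
  norm, and $\ord_t\theta\ge1$.

  Suppose in addition that $t$ is stationary, and use an equation as
  in the definition.  Modulo $z^2$, the group schemes $\EE$ and
  $\EE^{(p)}$, the map $V$, and the function $w$ are then obtained from
  the special fibers by extending scalars from $k$ to $k[z]/(z^2)$.
  So is $Z$, being defined over $k[[z^p]]$, and hence so is
  $P\equiv VZ$.  It follows that $G$ is congruent modulo $z^2$ to a
  function of $x$ and $y$ with coefficients in $k$.  Therefore
  $\partial G\equiv0\pmod z$, so $b\in zB$ and $\Nm(b)\in z^p\OO_t$.

  (2) We use Tate's uniformization \cite{Tat95}.  Over $K_t$, the curve
  $E$ is $\mathbb{G}_m/q^\Z$ with $\ord_tq=m$.  Tate's equation (after
  completing the square) is minimal, and its coefficients and the
  coordinates of the point with parameter $u$ are universal series in
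  $q$ and $u$ over the prime field.  Its invariant differential is
  $du/u$.  Points congruent to $O$ modulo $z^2$ are those with a
  parameter in $1+z^2\OO_t$.

  Consequently $E^{(p)}=\mathbb{G}_m/q^{p\Z}$, the maps $F$ and $V$ are
  induced by $u\mapsto u^p$ and $u\mapsto u$, and $A=1$.  Since
  $d(q^p)=0$, a point $Q$ of $E^{(p)}$ with parameter $v$ has
  $\beta(Q)=dv/v$.  If $P$ has parameter $u\in K_t^\times$, its
  preimages under $V$ have parameters $uq^i$ for $0\le i<p$, and so
  \[\theta=\prod_{i=0}^{p-1}\Bigl(\frac{du}u+i\,\frac{dq}q\Bigr)
    \tensor\eta^{-p}.\]
  The $i$-th factor has at worst a simple pole, with residue
  $\ord_tu+im$.  As $p\nmid m$, one of these residues is zero, and
  $\ord_t\theta\ge1-p$.  If $t\in T$, we may take $u=u_0^pu_1$ with
  $u_0\in K_t^\times$ and $u_1\in1+z^2\OO_t$.  Then the factor
  $du/u=du_1/u_1$ vanishes at $t$, and $\ord_t\theta\ge2-p$.
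\end{proof}

\begin{cor}\label{cor:general}
  We have $|T|+(p-1)|T_c|\le p(2g-2-d)+(p-1)\delta$.
\end{cor}

\begin{proof}
  By Lemma~\ref{lemma:theta}, the orders of $\theta$ add up to
  $p(2g-2-d)$.  By Proposition~\ref{prop:local}, they add up to at
  least $|T|+(p-1)|T_c|-(p-1)\delta$.
\end{proof}

\begin{rem}
  For $P\notin pE(K)$, this also contains the bound on torsion
  tangencies in \cite[Cor.~2.5]{UV25}.  Indeed, suppose that
  $(nP.O)_t>1$ with $p\nmid n$, and choose $r$ with
  $pr\equiv1\pmod n$.  Then $P\equiv p(rP)\pmod{z^2}$, so $t\in T$.
  The points given weight $p$ there are the zeroes of a twisted
  differential $\lambda$ with poles at the bad fibers.  For
  $y^2=x^3+a_4x+a_6$, it is a non-zero constant times
  $(3a_6\,da_4-2a_4\,da_6)/\Delta$.  At a zero of $\lambda$, the vector
  $(a_4',a_6')$ is a multiple of $(4a_4,6a_6)$, so a rescaling by
  $1+cz$ with $c\in k$ shows that the point is stationary.
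\end{rem}

\section{Tangencies over the Igusa curve}
Now let $p>3$, let $N>3$ be prime to $p$, and let $E$ be the universal
curve over $\CC=\Ig_1(N)$.  We recall three standard facts about this
curve, for which see \cite[Ch.~12]{KM85} and \cite[\S7]{Ulm91}.
\begin{enumerate}
\item[(a)] The bad fibers lie over the cusps and have type
  $\mathrm{I}_m$ with $m\mid N$.
\item[(b)] Away from the cusps, $\EE$ is pulled back from $X_1(N)$.
  The covering $\CC\to X_1(N)$ has degree $p-1$ and is totally
  ramified at the supersingular points.
\item[(c)] We have $d=\sigma$ and $2g-2+\delta=p\sigma$.
\end{enumerate}
(The identities in (c) count the zeroes of the Hasse invariant, a
section of $\omega^{p-1}$, and of the Kodaira--Spencer map
$\omega^2\to\Omega^1_\CC(\text{cusps})$.  These vanish only at the
supersingular points, to orders $p-1$ and $p-2$.)

\begin{cor}\label{cor:Igusa}
  The bound \eqref{eq:main} holds for every $P\in E(K)\setminus pE(K)$.
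\end{cor}

\begin{proof}
  By (a), Corollary~\ref{cor:general} applies.  By (b), at a
  supersingular point $E$ has an equation of unit discriminant with
  coefficients in $k+z^{p-1}\OO_t$, so the point is stationary.  Thus
  $T_s\subset T_c$, and
  \[|T_o|+p|T_s|\le|T|+(p-1)|T_c|\le p(2g-2-d)+(p-1)\delta.\]
  By (c), the right side is $p(p-1)\sigma-\delta$.
\end{proof}

\begin{rem}\label{rem:Manin}
  Comparing with Broumas's formula as quoted in \cite[(3.1)]{UV25},
  one finds that $\theta=\lambda^p\mu(P)$, where $\mu$ is the Manin
  map.  The points $Q$ may be wildly ramified over a supersingular
  point, and \cite{UV25} estimates $\mu(P)$ by computing that
  ramification.  Formula \eqref{eq:norm} avoids the computation
  because it uses the ring $B$ and never its normalization.
\end{rem}

\section{Complex Betti leaves and local exponents}\label{s:complex}
In this section $k=\C$, the point $P$ has infinite order, and all
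reduction types are allowed.

\subsection{Periods}
Near $t\in\CC$, choose a coordinate $z$ vanishing at $t$ and a
generator $\eta$ of $\omega$.  A basis $\varpi_1,\varpi_2$ of the
period lattice of $\eta$ spans a two-dimensional complex vector space
$\Lambda$ of multivalued functions on a punctured disk.  Let
$\Lambda_t\subset\Lambda$ be the subspace of single-valued functions.
Writing $W$ for the Wronskian, the Picard--Fuchs operator
\[Lh=\frac{W(\varpi_1,\varpi_2,h)}{W(\varpi_1,\varpi_2)}\]
is the monic operator of order two with kernel $\Lambda$.

We use Kodaira's local description of the periods \cite[\S8]{Kod63},
which is tabulated in \cite[\S2.3]{UU21}.  They have moderate growth,
so $L$ has at worst a regular singularity at $t$.  This means that
\begin{equation}\label{eq:indicial}
  L(z^n+\cdots)=\chi(n)z^{n-2}+\cdots
\end{equation}
for a monic quadratic polynomial $\chi$, whose roots are the local
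exponents.  For suitable $z$ and $\eta$ there are three cases.
\begin{itemize}
\item At a good fiber, $\Lambda=\Lambda_t$ has basis $1,\tau$, with
  $\tau$ the period map.  The exponents are $0$ and
  $e=\ord_t(\tau-\tau(t))$.
\item At a multiplicative fiber, $\Lambda$ has basis $1,\log z$.  So
  $\Lambda_t=\C$, and both exponents are $0$.
\item At an additive fiber, the monodromy does not have the eigenvalue
  $1$.  So $\Lambda_t=0$, and neither exponent is an integer.
\end{itemize}
In every case, the elements of $\Lambda_t$ are holomorphic at $t$, and
\emph{each integer root of $\chi$ is the order of an element of
  $\Lambda_t$.}

\subsection{Intersection numbers}
As in \cite[\S4.4]{UV25}, we replace $P$ by a positive multiple which
meets the identity component of every fiber.  This affects neither the
orders of contact nor the number $a$ in \eqref{eq:mainC}.  Near $t$, the
section $P$ is then the exponential of $h\eta^{-1}$ for a holomorphic
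function $h=\int_O^P\eta$ \cite[Thm.~11.2]{Kod63}.  The complex Betti
leaves are the exponentials of the $\varpi\eta^{-1}$ with
$\varpi\in\Lambda$, and the index of \cite[\S4.4]{UV25} is
\[I(P,t)=\sup_{\varpi\in\Lambda_t}\ord_t(h-\varpi).\]
The set $S$ consists of the bad points and the good points with $e>1$.

\begin{prop}\label{prop:exact}
  The local expressions $(Lh)\,dz^2\tensor\eta^{-1}$ define a non-zero
  meromorphic section $\MM$ of
  $(\Omega^1_\CC)^{\tensor2}\tensor\omega^{-1}$, and
  $\ord_t\MM=I(P,t)-2$ for every $t\in\CC$.
\end{prop}

\begin{proof}
  The function $h$ is determined up to a period, which $L$ kills.
  Multiplying $\eta$ by a unit $u$ multiplies the two Wronskians by
  $u^3$ and $u^2$.  Changing $z$ to $z_1$ multiplies them by
  $(dz/dz_1)^3$ and $dz/dz_1$.  So $\MM$ is well defined.

  If $\MM=0$, then $h=c_1\varpi_1+c_2\varpi_2$ with $c_1,c_2\in\C$.
  Analytic continuation around a loop changes $h$ by a period, so
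  $(c_1,c_2)(\gamma-1)\in\Z^2$ for every $\gamma$ in the monodromy
  group.  Since $j$ is non-constant, this group has finite index in
  $\mathrm{SL}_2(\Z)$ \cite[\S2.2]{UU21}, so it contains an element with
  $\det(\gamma-1)\ne0$.  Hence $c_1$ and $c_2$ are rational and $P$ is
  torsion, a contradiction.

  For $\varpi\in\Lambda_t$ we have $L(h-\varpi)=Lh\ne0$, so
  \eqref{eq:indicial} shows that $n=I(P,t)$ is finite.  Choose $\varpi$
  with $\ord_t(h-\varpi)=n$.  If $\chi(n)$ were zero, then $\Lambda_t$
  would contain an element of order $n$, and subtracting a multiple of
  it would raise the order of $h-\varpi$.  So $\chi(n)\neq0$, and
  \eqref{eq:indicial} gives $\ord_tLh=n-2$.
\end{proof}

\begin{cor}\label{cor:C}
  Both assertions in \eqref{eq:mainC} hold.
\end{cor}

\begin{proof}
  The equality computes the degree of the divisor of $\MM$.  If
  $t\notin S$, then $\Lambda_t$ has elements of orders $0$ and $1$, so
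  $I(P,t)\ge2$.  At any good or multiplicative fiber,
  $1\in\Lambda_t$, so $I(P,t)\ge1$.  At an additive fiber,
  $I(P,t)=\ord_th\ge0$, with equality exactly when $P(t)$ is a non-zero
  element of the identity component $\C$, that is, has infinite order.
  Therefore
  \[|T_\C|\le\sum_{t\notin S}\bigl(I(P,t)-2\bigr)
    =4g-4-d+\sum_{t\in S}\bigl(2-I(P,t)\bigr)
    \le4g-4-d+|S|+a.\qedhere\]
\end{proof}

\begin{example}\label{ex:counter}
  The term $a$ cannot be dropped.  Over $K=\C(s)$, take
  \[E:\ y^2=x^3+sx-s,\qquad P=(1,1).\]
  The discriminant is $-16s^2(4s+27)$.  The bad fibers lie over
  $s=0,-27/4,\infty$ and have types $\mathrm{II}$, $\mathrm{I}_1$,
  $\mathrm{III}^*$, and $d=1$.  Since $j=6912s/(4s+27)$ has degree $1$,
  the period map is unramified at the good fibers, and $|S|=3$.  At
  $s=0$, the point $P$ reduces to a non-zero smooth point of the
  cuspidal cubic $y^2=x^3$, so it has infinite order.  However,
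  \[4g-4-d+|S|=-2.\]
  As there are only two additive fibers, Corollary~\ref{cor:C} forces
  $a=2$ and $T_\C=\emptyset$.  The corrected bound is thus attained.
\end{example}

\begin{rem}
  The discrepancy comes from \cite[Prop.~4.7]{UV25}, which asserts that
  $\MM$ has at most simple poles.  The calculation there takes the
  differential with periods $1,\tau$ to be a generator of $\omega$, and
  this fails at an additive fiber.  By Proposition~\ref{prop:exact},
  $\MM$ has exactly $a$ double poles.  The same proposition shows that
  $\ord_t\MM$ determines $I(P,t)$ on $S$ as well, contrary to
  \cite[Rem.~4.8]{UV25}.  In the example given there, the term of order
  $m$ cancels because $L\tau=0$.
\end{rem}

\begin{thebibliography}{CDMZ22}

\bibitem[Bro97]{Bro97}
A.~Broumas, \emph{Effective $p$-descent}, Compositio Math.
\textbf{107} (1997), 125--141.

\bibitem[Bru15]{Bru15}
M.~Brunella, \emph{Birational geometry of foliations}, IMPA
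Monographs, vol.~1, Springer, 2015.

\bibitem[BV95]{BV95}
A.~Buium and J.~F. Voloch, \emph{Reduction of the Manin map modulo
  $p$}, J. reine angew. Math. \textbf{460} (1995), 117--126.

\bibitem[CDMZ22]{CDMZ22}
P.~Corvaja, J.~Demeio, D.~Masser, and U.~Zannier, \emph{On the torsion
  values for sections of an elliptic scheme}, J. reine angew. Math.
\textbf{782} (2022), 1--41.

\bibitem[Kat70]{Kat70}
N.~M. Katz, \emph{Nilpotent connections and the monodromy theorem:
  applications of a result of Turrittin}, Publ. Math. IH\'ES
\textbf{39} (1970), 175--232.

\bibitem[KM85]{KM85}
N.~M. Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves},
Ann. of Math. Studies, vol.~108, Princeton University Press, 1985.

\bibitem[Kod63]{Kod63}
K.~Kodaira, \emph{On compact analytic surfaces II, III}, Ann. of Math.
\textbf{77} (1963), 563--626, and \textbf{78} (1963), 1--40.

\bibitem[Man63]{Man63}
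Yu.~I. Manin, \emph{Rational points of algebraic curves over function
  fields}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{27} (1963),
1395--1440.

\bibitem[MN22]{MN22}
N.~Mok and S.-C. Ng, \emph{Multiplicities of the Betti map associated
  to a section of an elliptic surface from a differential-geometric
  perspective}, arXiv:2206.09405.

\bibitem[Sti87]{Sti87}
P.~F. Stiller, \emph{The Picard numbers of elliptic surfaces with many
  symmetries}, Pacific J. Math. \textbf{128} (1987), 157--189.

\bibitem[Tat95]{Tat95}
J.~Tate, \emph{A review of non-Archimedean elliptic functions}, in
Elliptic curves, modular forms, and Fermat's last theorem,
International Press, 1995, 162--184.

\bibitem[Ulm91]{Ulm91}
D.~Ulmer, \emph{$p$-descent in characteristic $p$}, Duke Math. J.
\textbf{62} (1991), 237--265.

\bibitem[UU21]{UU21}
D.~Ulmer and G.~Urz\'ua, \emph{Bounding tangencies of sections on
  elliptic surfaces}, Int. Math. Res. Not. (2021), 4768--4802;
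arXiv:2002.01906.

\bibitem[UV25]{UV25}
D.~Ulmer and J.~F. Voloch, \emph{New unlikely intersections on
  elliptic surfaces}, arXiv:2508.06680.

\bibitem[Vol90]{Vol90}
J.~F. Voloch, \emph{Explicit $p$-descent for elliptic curves in
  characteristic $p$}, Compositio Math. \textbf{74} (1990), 247--258.

\end{thebibliography}

\end{document}
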